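\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.8em,label=\textup{(\roman*)}}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\cH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\Q}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\co}{\colon}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
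\newcommand{\ot}{\otimes}
\newcommand{\tri}{\vartriangle}
\newcommand{\vare}{\varepsilon}

\begin{document}
\title[Deformations of blowing-ups in reflexive modules]
{A short proof of the Gustavsen--Ile theorem on deformations of rational surface singularities and reflexive modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Blowing-up in a module, reflexive module, partial resolution, Grassmannian, henselian ring}
\subjclass[2020]{Primary 14B07; Secondary 14J17, 14E16}

\begin{abstract}
Let \(Y\) be the blowing-up of a rational surface singularity \(X\) in a reflexive module \(M\), with strict transform \(\ms{M}\). Gustavsen and Ile showed that the deformations of \((Y,\ms{M})\) inject into those of \((X,M)\) and map smoothly to those of \(Y\). We give a short proof, over henselian bases and in all characteristics, which includes the normality of \(Y\).
\end{abstract}
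\maketitle

\section{Introduction}
We give a short proof of the theorem of T.~S.\ Gustavsen and R.\ Ile \cite[5.1]{GI} on deformations of the blowing-up of a rational surface singularity in a reflexive module. Beyond the existence of the minimal resolution, the proof needs only textbook facts about coherent sheaves, proper maps, flatness and henselian rings.

The study of rational surface singularities goes back to M.\ Artin \cite{Ar} and J.\ Lipman \cite{Li69}. Their reflexive modules were connected with vector bundles on the minimal resolution by G.\ Gonzalez-Sprinberg and J.-L.\ Verdier \cite{GV}, Artin and Verdier \cite{AV}, H.\ Esnault \cite{Es} and J.\ Wunram \cite{Wu}. C.\ Curto and D.\ Morrison \cite{CM} conjectured that simple threefold flops arise by blowing up families of such modules. Gustavsen and Ile deduced these conjectures from their theorem, and also recovered Lipman's result \cite{Li79} on deformations of the RDP-resolution.

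Let \(Y\ra X\) be the blowing-up of a rational surface singularity in a reflexive module \(M\) of rank \(r\), and let \(\ms{M}\) be the strict transform. The theorem (Theorem \ref{thm.main} below) concerns the forgetful maps
\begin{equation*}
\Def_{(X,M)}\xleftarrow{\;\;\alpha\;\;}\Def_{(Y/X,\ms{M}/M)}\xrightarrow{\;\;\beta\;\;}\Def_{Y/X}
\end{equation*}
of functors on noetherian henselian local bases. It says that \(\alpha\) is injective, that \(\beta\) is smooth, and that \(\beta\) is an isomorphism for rigid \(\ms{M}\), in particular if \(M\) is Wunram or has rank one. The statement presupposes that \(Y\) is normal. Our proof rests on three short arguments.

\emph{Normality} (Proposition \ref{prop.normal}). By construction \(Y\) lies in the Grassmannian of rank \(r\) quotients of \(M\). The map from the minimal resolution to the Grassmannian has a graph defined by linear equations, and these show that its ideal has no \(\cH^{1}\). So on each chart the functions on the resolution come from \(Y\). In \cite[4.1--2]{GI} normality is obtained by identifying the blowing-up ideal through a transversality lemma and applying Lipman's theory of complete ideals.

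\emph{Injectivity} (Proposition \ref{prop.unique}). The ideal of \(Y\) in the Grassmannian of \(M\) vanishes at the generic point of \(Y\). Hence the normal sheaf is zero and \(Y\) has at most one flat lifting. No family has to be blown up, so the results on blowing-up and base change in \cite[2.5--6, 3.1]{GI} are not needed. As an example, let \(X\) be the cone over the rational normal quartic and \(M=\omega_{X}\). The Grassmannian has two components: the minimal resolution \(Y\) and a plane which meets it in a conic. A deformation of \((X,M)\) gives a family of Grassmannians, not necessarily flat, and the component \(Y\) follows it flatly in at most one way.

\emph{Smoothness} (Proposition \ref{prop.lift}). Along the closed fibre, \(r\) general sections of \(\ms{M}\) fail to be a basis at only finitely many points. Near each of these they are given by a square matrix, and lifting the entries lifts the bundle. This treats all ranks at once and uses no cohomology. In \cite{GI} one passes to the determinant by transversality, lifts it using the structure of the Picard group, and returns to rank \(r\) by a base change theorem for \(\Ext\); see \cite[2.3, 2.9--12, 4.1, 5.4]{GI}.

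Each argument adapts a classical idea. The equations for the graph are the first step in M.\ Kapranov's resolution of the diagonal of a Grassmannian \cite{Ka}, and the vanishing of \(\cH^{1}\) is in the spirit of \cite[\S 7]{Li69}. That the normal sheaf governs embedded liftings is due to A.\ Grothendieck \cite{Gr}. The third argument is the lifting of divisors over a henselian base \cite[21.9.11--12]{EGAIV}, used in rank one in \cite[5.4]{GI}, applied to the matrix divisors of A.\ Weil \cite{We}. From \cite{GI} we keep the idea of recovering the deformed \(Y\) from the deformed module, and the treatment of the rigid case.

We know of no proof of the whole theorem other than the original one, but there is related work on parts of it. A.\ Romano-Vel\'azquez \cite{Ro} proves normality for special modules on Gorenstein surface singularities, again by complete ideals, and with J.\ Fern\'andez de Bobadilla \cite{BR} studies deformations of reflexive modules and full sheaves. H.\ Uehara \cite{Ue} treats strict transforms on partial resolutions. J.\ Karmazyn \cite{Kar} lifts tilting bundles along infinitesimal and equivariant deformations, and R.\ Tomonaga \cite{To} recovers crepant models as blowing-ups in the sections of tilting bundles.

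Section \ref{sec.prel} lists the facts we quote and proves a base change lemma. The functors are described in Section \ref{sec.def} and normality is proved in Section \ref{sec.normal}. Section \ref{sec.main} contains the proof of the theorem. No result of \cite{GI} is used; references to it follow the numbering of the arXiv version.

\section{Preliminaries}\label{sec.prel}
\subsection{Singularities and proper maps}
We work with noetherian schemes over an algebraically closed field \(k\) of any characteristic. A \emph{singularity} is the spectrum \(X=\Spec B\) of the henselisation of a finite type \(k\)-algebra at a maximal ideal. It is a \emph{rational surface singularity} if it is normal of dimension two and its minimal resolution \(\pi\co\tilde{X}\ra X\) satisfies \(\cH^{1}(\Q_{\tilde{X}})=0\). Any other resolution gives the same condition; cf.\ \cite[1.2, 4.1]{Li69}. The map \(\pi\) is an isomorphism above the punctured spectrum, its closed fibre has dimension at most one, and \(\cH^{0}(\Q_{\tilde{X}})=B\).

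We quote the following facts. Here \(B\) is any noetherian local ring and \(Z\) is a proper \(B\)-scheme with closed fibre \(E\).
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Every point of \(Z\) specialises to a point of \(E\). Hence a coherent sheaf on \(Z\) is zero, or locally free of rank \(r\), if its stalks along \(E\) are. Its cohomology modules are finite over \(B\) \cite[3.2.1]{EGAIII}.
\item If \(\dim E\leq 1\) then \(\cH^{2}(Z,-)\) vanishes on coherent sheaves \cite[4.2.2]{EGAIII}, and by direct limits on quasi-coherent ones. So \(\cH^{1}(Z,-)\) is right exact. In particular, if \(\ms{G}\) is coherent with \(\cH^{1}(\ms{G})=0\), then \(\cH^{1}\) vanishes on every quasi-coherent quotient of a direct sum of copies of \(\ms{G}\).
\item A map of proper \(B\)-schemes is a closed immersion if the induced map of closed fibres is \cite[4.6.7 (i)]{EGAIII}.
\item Let \((A,\fm)\ra B\) be a local map of noetherian local rings and \(u\co N\ra N'\) a map of finite \(B\)-modules with \(N'\) flat over \(A\). If \(u\) is injective modulo \(\fm\) then \(u\) is injective \cite[22.5]{Ma}. By Nakayama's lemma the same holds for `bijective'. In particular \(N'\) is free if \(N'/\fm N'\) is free over \(B/\fm B\).
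\item Suppose \(B\) is henselian, \(D\) is a separated \(B\)-scheme of finite type and \(p\) is an isolated point of its closed fibre. Then \(\Spec\Q_{D,p}\) is open and closed in \(D\), and finite over \(B\) \cite[18.5.11 c]{EGAIV}.
\end{enumerate}

\subsection{Blowing up in a module}
For a finite module \(M\) on \(X=\Spec B\), let \(\Grass_{r}(M)\) be the projective \(X\)-scheme which represents locally free rank \(r\) quotients of pullbacks of \(M\). It commutes with base change, and a choice of \(n\) generators of \(M\) makes it a closed subscheme of \(\Grass_{r}(B^{\oplus n})\).

Suppose the open set \(U\) where \(M\) is locally free is dense and \(M_{|U}\) has rank \(r\). Then \(\Grass_{r}(M)\ra X\) is an isomorphism above \(U\). The \emph{blowing-up} \(f\co\Bl_{M}(X)\ra X\) is the scheme-theoretic closure of \(U\) in \(\Grass_{r}(M)\). This is the construction of M.\ Raynaud and L.\ Gruson \cite[\S 5.2]{RG} which is used in \cite{GI}. For a birational map \(h\co X'\ra X\) of integral schemes the \emph{strict transform} \(h^{\tri}M\) is \(h^{*}M\) modulo torsion. If \(X\) is integral then so is \(\Bl_{M}(X)\). The universal quotient is locally free and agrees with \(M\) on \(U\), so its restriction to \(\Bl_{M}(X)\) is \(f^{\tri}M\).

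A reflexive module \(M\) on a rational surface singularity is called \emph{Wunram} if \(\cH^{1}(\tilde{X},(\pi^{\tri}M)^{\vee})=0\). A locally free sheaf \(\ms{M}\) is \emph{rigid} if \(\Ext^{1}(\ms{M},\ms{M})=\cH^{1}(\ms{M}^{\vee}\ot\ms{M})\) is zero.

\subsection{Cohomology and base change}
The next lemma is standard; compare J.\ Wahl \cite[0.4]{Wa} for artinian bases and \cite[1.3]{To} for the first step.

\begin{lem}\label{lem.bc}
Let \(A\ra B\) be a local map of noetherian local rings with residue field \(k\), and \(Z\) a proper \(B\)-scheme with closed fibre of dimension at most one. Let \(\ms{E}\) be an \(A\)-flat coherent sheaf on \(Z\) with \(\cH^{1}(\ms{E}\ot_{A}k)=0\). Then \(\cH^{1}(\ms{E})=0\), the module \(\cH^{0}(\ms{E})\) is \(A\)-flat, and \(\cH^{0}(\ms{E})\ot_{A}k\cong\cH^{0}(\ms{E}\ot_{A}k)\).
\end{lem}
\begin{proof}
For finite \(A\)-modules \(N\) put \(F^{i}(N)=\cH^{i}(\ms{E}\ot_{A}N)\). If \(F^{i}\) is right exact, a free presentation of \(N\) shows that the natural map \(\cH^{i}(\ms{E})\ot_{A}N\ra F^{i}(N)\) is bijective. By (F2) this applies to \(F^{1}\). Taking \(N=k\), Nakayama's lemma over \(B\) gives \(\cH^{1}(\ms{E})=0\), and so \(F^{1}=0\). Since \(\ms{E}\) is flat, \(F^{0}\) is then exact. Hence \(\cH^{0}(\ms{E})\ot_{A}-\) is isomorphic to the exact functor \(F^{0}\).
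\end{proof}

\section{Deformations of maps of pairs}\label{sec.def}
Fix a singularity \(X_{0}=\Spec B_{0}\), a finite \(B_{0}\)-module \(M_{0}\), a proper map \(f_{0}\co Y_{0}\ra X_{0}\) with closed fibre \(E\), and a surjection \(\vare_{0}\co f_{0}^{*}M_{0}\ra\ms{M}_{0}\) onto a locally free sheaf of rank \(r\). We assume that
\begin{equation}\label{eq.hyp}
\dim E\leq 1,\qquad \cH^{1}(\Q_{Y_{0}})=0,\qquad B_{0}\cong\cH^{0}(\Q_{Y_{0}}),\qquad M_{0}\cong\cH^{0}(\ms{M}_{0}),
\end{equation}
the isomorphisms being the natural maps. Proposition \ref{prop.normal} verifies this in the situation of the theorem.

Let \(\mathsf{H}_{k}\) be the category of schemes \(S=\Spec A\), where \(A\) is a noetherian henselian local \(k\)-algebra with residue field \(k\). The \emph{central fibre} of an object over \(S\) is obtained by applying \(-\ot_{A}k\).

\begin{defn}[cf.\ {\cite[3.2]{GI}}]\label{def.def}
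A deformation \((Y/X,\ms{M}/M)\) over \(S\) in \(\mathsf{H}_{k}\) consists of the following data, together with an identification of their central fibres with the data above:
\begin{enumerate}[label=\textup{(\alph*)}]
\item an \(S\)-flat scheme \(X=\Spec B\), where \(B\) is the henselisation of a finite type \(A\)-algebra at a closed point;
\item an \(S\)-flat finite \(B\)-module \(M\);
\item a proper map \(f\co Y\ra X\) with \(Y\) flat over \(S\);
\item an \(S\)-flat coherent \(\Q_{Y}\)-module \(\ms{M}\) and a map \(\vare\co f^{*}M\ra\ms{M}\).
\end{enumerate}
Isomorphisms of deformations are required to induce the identity on the central fibre. With henselised base change the isomorphism classes form a functor \(\Def_{(Y_{0}/X_{0},\ms{M}_{0}/M_{0})}\) on \(\mathsf{H}_{k}\). Likewise (a) defines \(\Def_{X_{0}}\), (a) and (b) define \(\Def_{(X_{0},M_{0})}\), and (a) and (c) define \(\Def_{Y_{0}/X_{0}}\).

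A map \(F\ra G\) of such functors is \emph{smooth} if \(F(R)\ra F(S)\times_{G(S)}G(R)\) is onto for each closed immersion \(S\ra R\) in \(\mathsf{H}_{k}\). The case \(S=\Spec k\) shows that smooth maps are surjective.
\end{defn}

In \cite{GI} the sheaves \(\mathrm{R}^{1}f_{*}\Q_{Y}\) and \(\mathrm{R}^{1}f_{*}\ms{M}\) are also required to be \(S\)-flat. They vanish by the next lemma, so the functors are the same.

\begin{lem}\label{lem.def}
Let \(f\co Y\ra X\) represent an element of \(\Def_{Y_{0}/X_{0}}(S)\).
\begin{enumerate}
\item \(\cH^{1}(\Q_{Y})=0\) and \(B\cong\cH^{0}(\Q_{Y})\).
\item If \(\ms{M}\) is a locally free lifting of \(\ms{M}_{0}\) to \(Y\), then \(\cH^{1}(\ms{M})=0\), and the evaluation map makes \((Y/X,\ms{M}/\cH^{0}(\ms{M}))\) a deformation.
\item In any deformation \((Y/X,\ms{M}/M)\) the sheaf \(\ms{M}\) is locally free of rank \(r\), the map \(\vare\) is surjective, and its adjoint \(M\ra\cH^{0}(\ms{M})\) is an isomorphism.
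\end{enumerate}
\end{lem}
\begin{proof}
Since \(\ms{M}_{0}\) is globally generated, \(\cH^{1}(\ms{M}_{0})=0\) by (F2). So Lemma \ref{lem.bc} applies to \(\Q_{Y}\) and to any \(S\)-flat coherent lifting \(\ms{M}\) of \(\ms{M}_{0}\). It shows that both have vanishing \(\cH^{1}\), and that \(\cH^{0}(\Q_{Y})\) and \(\cH^{0}(\ms{M})\) are \(S\)-flat with central fibres \(B_{0}\) and \(M_{0}\). This gives (ii). By (F4) the maps \(B\ra\cH^{0}(\Q_{Y})\) and \(M\ra\cH^{0}(\ms{M})\) are isomorphisms. Finally, at the points of \(E\) the sheaf \(\ms{M}\) is free of rank \(r\) by (F4) and \(\vare\) is onto by Nakayama's lemma. By (F1) this holds everywhere.
\end{proof}

Thus a deformation \((Y/X,\ms{M}/M)\) is the same thing as a deformation \(Y/X\) together with a locally free lifting of \(\ms{M}_{0}\).

\section{Normality of the blowing-up}\label{sec.normal}
In this section \(X=\Spec B\) is a rational surface singularity with punctured spectrum \(U\) and minimal resolution \(\pi\co\tilde{X}\ra X\), and \(M\) is a reflexive module of rank \(r\). Put \(\ms{F}=\pi^{\tri}M\). The following lemma and its proof are known; see \cite[1.1]{AV}, \cite[\S 2]{Es} and \cite[\S 2.3]{Ue}.

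\begin{lem}\label{lem.full}
The sheaf \(\ms{F}\) is locally free and \(M\cong\cH^{0}(\ms{F})\).
\end{lem}
\begin{proof}
As \(\ms{F}\) is torsion free on a regular surface, \(\ms{F}^{\vee\vee}\) is locally free and \(\ms{C}=\ms{F}^{\vee\vee}/\ms{F}\) has finite length. Reflexivity gives \(\cH^{0}(U,M)=M\), and the composition
\begin{equation*}
M\lra\cH^{0}(\ms{F})\subseteq\cH^{0}(\ms{F}^{\vee\vee})\subseteq\cH^{0}(U,M)=M
\end{equation*}
is the identity. So all these maps are bijective. Since \(\ms{F}\) is globally generated, \(\cH^{1}(\ms{F})=0\) by (F2). Hence \(\cH^{0}(\ms{C})=0\), i.e.\ \(\ms{C}=0\).
\end{proof}

Put \(Y=\Bl_{M}(X)\) and let \(\ms{M}\) be the strict transform of \(M\) to \(Y\). The quotient \(\pi^{*}M\ra\ms{F}\) defines a map \(\tilde{X}\ra\Grass_{r}(M)\). Since \(U\) is dense in the integral scheme \(\tilde{X}\), this is a proper birational map \(g\co\tilde{X}\ra Y\), and \(g^{*}\ms{M}=\ms{F}\).

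\begin{prop}[Normality]\label{prop.normal}
The map \(\Q_{Y}\ra g_{*}\Q_{\tilde{X}}\) is an isomorphism. Consequently:
\begin{enumerate}
\item \(Y\) is normal and \((Y/X,\ms{M}/M)\) satisfies \eqref{eq.hyp}.
\item If \(M\) is Wunram or \(r=1\), then \(\ms{M}\) is rigid.
\end{enumerate}
\end{prop}
\begin{proof}
Generators \(m_{1},\dots,m_{n}\) of \(M\) give an exact sequence
\begin{equation*}
0\ra\ms{K}\lra\Q_{\tilde{X}}^{\oplus n}\lra\ms{F}\ra 0.
\end{equation*}
It is exact on global sections by Lemma \ref{lem.full}, so \(\cH^{1}(\ms{K})=0\) by rationality.

The standard charts of \(\Grass_{r}(B^{\oplus n})\) give an affine open covering of \(Y\). After renumbering the \(m_{i}\), such a chart is \(\Spec B[T]\) for an \(r\times(n-r)\)-matrix \(T\) of variables, and its universal quotient is given by the matrix \((I_{r}\,|\,T)\). Let \(V\) be the intersection of \(Y\) with this chart and put \(W=g^{-1}(V)\). Write \(\tilde{X}[T]=\tilde{X}\times_{X}\Spec B[T]\) and let \(\ms{K}[T]\) be the pullback of \(\ms{K}\).

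The graph of \(g\) identifies \(W\) with the subscheme of \(\tilde{X}[T]\) where \(\ms{F}\) and \((I_{r}\,|\,T)\) define the same quotient of \(\Q^{\oplus n}\). A surjection of locally free sheaves of equal rank is an isomorphism, so this subscheme is the zero scheme of the composition
\begin{equation*}
\ms{K}[T]\lra\Q_{\tilde{X}[T]}^{\oplus n}\xrightarrow{\;(I_{r}\,|\,T)\;}\Q_{\tilde{X}[T]}^{\oplus r}.
\end{equation*}
Its ideal \(\ms{J}\) is therefore a quotient of \(\ms{K}[T]^{\oplus r}\). The direct image of \(\ms{K}[T]\) under the affine map \(\tilde{X}[T]\ra\tilde{X}\) is a direct sum of copies of \(\ms{K}\), so \(\cH^{1}(\ms{J})=0\) by (F2). Hence the composition
\begin{equation*}
\cH^{0}(\Q_{\tilde{X}[T]})=B[T]\lra\cH^{0}(\Q_{V})\lra\cH^{0}(\Q_{W})
\end{equation*}
is surjective. The second map is also injective, because \(g\) is birational. This proves \(\Q_{Y}\cong g_{*}\Q_{\tilde{X}}\).

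(i) The rings \(\cH^{0}(\Q_{W})\) are integrally closed, so \(Y\) is normal. Its closed fibre has dimension at most one since \(g\) is surjective. For \(\ms{E}\) locally free on \(Y\) we have \(g_{*}g^{*}\ms{E}=\ms{E}\), and the Leray spectral sequence gives
\begin{equation}\label{eq.leray}
\cH^{0}(Y,\ms{E})=\cH^{0}(\tilde{X},g^{*}\ms{E}),\qquad \cH^{1}(Y,\ms{E})\subseteq\cH^{1}(\tilde{X},g^{*}\ms{E}).
\end{equation}
The cases \(\ms{E}=\Q_{Y}\) and \(\ms{E}=\ms{M}\) give the rest of \eqref{eq.hyp}.

(ii) If \(r=1\) then \(\ms{M}^{\vee}\ot\ms{M}=\Q_{Y}\). If \(M\) is Wunram then \(\cH^{1}(\ms{M}^{\vee})=0\) by \eqref{eq.leray}. As \(\ms{M}^{\vee}\ot\ms{M}\) is a quotient of \((\ms{M}^{\vee})^{\oplus n}\), (F2) applies.
\end{proof}

\section{The main theorem}\label{sec.main}
\begin{thm}[Gustavsen--Ile]\label{thm.main}
Let \(X_{0}\) be a rational surface singularity, \(M_{0}\) a reflexive module, \(f_{0}\co Y_{0}\ra X_{0}\) the blowing-up in \(M_{0}\) and \(\ms{M}_{0}=f_{0}^{\tri}M_{0}\). In the commutative square of forgetful maps
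\begin{equation*}
\xymatrix@C+12pt@R-4pt{
\Def_{(Y_{0}/X_{0},\ms{M}_{0}/M_{0})}\ar[r]^-{\beta}\ar[d]_{\alpha} & \Def_{Y_{0}/X_{0}}\ar[d]\\
\Def_{(X_{0},M_{0})}\ar[r] & \Def_{X_{0}}
}
\end{equation*}
of functors on \(\mathsf{H}_{k}\) the following hold:
\begin{enumerate}
\item The map \(\alpha\) is injective.
\item The map \(\beta\) is smooth, and hence surjective.
\item If \(\ms{M}_{0}\) is rigid then \(\beta\) is an isomorphism. This applies when \(M_{0}\) is Wunram and when \(M_{0}\) has rank one.
\end{enumerate}
\end{thm}

We first prove a uniqueness statement for subschemes, which gives (i), and an existence statement for locally free sheaves, which gives (ii).

\begin{prop}\label{prop.unique}
Let \((A,\fm)\ra B\) be a local map of noetherian local rings with residue field \(k\), and \(G\) a proper \(B\)-scheme. Let \(Y_{0}\) be an integral closed subscheme of \(G\ot_{A}k\) whose ideal \(\ms{I}_{0}\) has zero stalk at the generic point of \(Y_{0}\). Then at most one \(A\)-flat closed subscheme of \(G\) has central fibre \(Y_{0}\).
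\end{prop}
\begin{proof}
A subsheaf of \(\Q_{Y_{0}}\) with zero generic stalk is zero, so \(\Hom(\ms{I}_{0},\Q_{Y_{0}})=0\). Let \(Y\) and \(Y'\) be two such subschemes and let \(\ms{I}'\) be the ideal of \(Y'\). Flatness of \(Y'\) and of \(Y\) gives, respectively,
\begin{equation*}
\ms{I}'/\fm\ms{I}'\cong\ms{I}_{0}\qquad\text{and}\qquad \fm^{n}\Q_{Y}/\fm^{n+1}\Q_{Y}\cong\Q_{Y_{0}}\ot_{k}\fm^{n}/\fm^{n+1}.
\end{equation*}
Hence every map \(\ms{I}'\ra\fm^{n}\Q_{Y}/\fm^{n+1}\Q_{Y}\) is zero. By induction the image of \(\ms{I}'\) in \(\Q_{Y}\) lies in \(\fm^{n}\Q_{Y}\) for all \(n\). It is zero by Krull's intersection theorem and (F1). So \(Y\subseteq Y'\), and by symmetry \(Y=Y'\).
\end{proof}

\begin{prop}\label{prop.lift}
Let \(B\) be a noetherian henselian local \(k\)-algebra with residue field \(k\), and \(Z\) a proper \(B\)-scheme whose closed fibre \(E\) has dimension at most one. Let \(Y\) be a closed subscheme of \(Z\) containing \(E\). Then every globally generated locally free sheaf \(\ms{M}\) of rank \(r\) on \(Y\) is the restriction of a locally free sheaf on \(Z\).
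\end{prop}
\begin{proof}
Pick a closed point on each irreducible component of \(E\). Since \(k\) is algebraically closed, \(r\) general \(k\)-linear combinations of finitely many generating sections form a basis of \(\ms{M}\) at all these points. They define a map \(s\co\Q_{Y}^{\oplus r}\ra\ms{M}\). The closed set \(\Delta\subseteq Y\) where \(s\) is not invertible contains no component of \(E\), so it meets \(E\) in finitely many closed points \(p_{1},\dots,p_{l}\).

Choose an affine open neighbourhood \(V_{i}\) of \(p_{i}\) in \(Z\) which contains no other \(p_{j}\), with a trivialisation \(\tau_{i}\co\ms{M}\cong\Q^{\oplus r}\) over \(V_{i}\cap Y\). Lift the matrix \(\tau_{i}s\), entry by entry, to a matrix \(a_{i}\) on \(V_{i}\). The zero scheme of \(\det a_{i}\) in \(V_{i}\) meets \(E\) only in \(p_{i}\). By (F5) it is a disjoint union of closed subschemes \(D_{i}\) and \(D_{i}'\), where \(D_{i}\) contains \(p_{i}\) and is finite over \(B\). Being finite over \(B\), the \(D_{i}\) are closed in \(Z\). They are pairwise disjoint by (F1).

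Remove \(D_{i}'\) and all \(D_{j}\) with \(j\neq i\) from \(V_{i}\). Put \(V_{0}=Z\smallsetminus\bigcup_{i}D_{i}\) and \(a_{0}=I_{r}\). The open sets \(V_{0},\dots,V_{l}\) cover \(Z\), and \(a_{i}\) is invertible on \(V_{i}\cap V_{j}\) for \(j\neq i\). So the matrices \(a_{i}a_{j}^{-1}\), \(i\neq j\), are the transition functions of a locally free sheaf \(\ms{M}'\) on \(Z\).

Each point of \(\Delta\) specialises to some \(p_{i}\), hence lies in \(V_{i}\), and therefore in \(D_{i}\). Thus \(\tau_{0}=s^{-1}\) trivialises \(\ms{M}\) over \(V_{0}\cap Y\). Now \(\tau_{i}s=a_{i}\) on \(V_{i}\cap Y\) for all \(i\geq 0\), so \(\tau_{i}\tau_{j}^{-1}=a_{i}a_{j}^{-1}\) on \(V_{i}\cap V_{j}\cap Y\) for \(i\neq j\). This says that \(\ms{M}'_{|Y}\cong\ms{M}\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Proposition \ref{prop.normal} (i) we may use Lemma \ref{lem.def}. Let \(r\) be the rank of \(M_{0}\).

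(i) Let \((Y/X,\ms{M}/M)\) be a deformation. By Lemma \ref{lem.def} (iii) the map \(\vare\) defines an \(X\)-map \(Y\ra G=\Grass_{r}(M)\). Its central fibre is the inclusion \(Y_{0}\subseteq\Grass_{r}(M_{0})\), so it is a closed immersion by (F3). The deformation is thus isomorphic to the one given by a closed subscheme of \(G\) with the restriction of the universal quotient. The scheme \(Y_{0}\) is integral and coincides with \(\Grass_{r}(M_{0})\) above the punctured spectrum of \(X_{0}\). By Proposition \ref{prop.unique} the subscheme is determined by \((X,M)\).

(ii) Let \(S\ra R\) be a closed immersion, \((Y/X,\ms{M}/M)\) a deformation over \(S\), and \(Y'/X'\) a deformation over \(R\) which restricts to \(Y/X\). A quotient of a henselian local ring is henselian, so \(X\subseteq X'\) and \(Y\subseteq Y'\) are the closed subschemes defined by the ideal of \(S\). By Lemma \ref{lem.def} (iii), \(\ms{M}\) is locally free and globally generated. Proposition \ref{prop.lift}, applied to \(Y'\ra X'\), extends it to a locally free sheaf \(\ms{M}'\) on \(Y'\). By Lemma \ref{lem.def} (ii), \((Y'/X',\ms{M}'/\cH^{0}(\ms{M}'))\) is a deformation over \(R\). Its restriction to \(S\) has the same \(Y/X\) and \(\ms{M}\) as the given deformation, so the two are isomorphic by Lemma \ref{lem.def} (iii).

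(iii) Suppose \(\ms{M}_{0}\) is rigid, and let \(\ms{M}\) and \(\ms{N}\) be locally free liftings of \(\ms{M}_{0}\) to the same deformation \(Y/X\). By Lemma \ref{lem.bc} applied to \(\ms{M}^{\vee}\ot\ms{N}\), the identity of \(\ms{M}_{0}\) lifts to a map \(\ms{M}\ra\ms{N}\). Its determinant is invertible along \(E\), hence everywhere by (F1). So \(\beta\) is injective by Lemma \ref{lem.def} (iii), and it is surjective by (ii). The last assertion is Proposition \ref{prop.normal} (ii).
\end{proof}

The application to flops in \cite{GI} uses that the inverse of \(\alpha\) on its image is given by blowing up \cite[5.2]{GI}. This also follows from the embedding in the Grassmannian.

\begin{cor}\label{cor.blowup}
In the situation of Theorem \ref{thm.main}, every deformation \((Y/X,\ms{M}/M)\) has \(Y\cong\Bl_{M}(X)\) over \(X\).
\end{cor}
\begin{proof}
By (F4), applied to the local ring of \(X\) at the generic point of \(X_{0}\), the module \(M\) is free of rank \(r\) on \(D(t)\) for some \(t\in B\) with non-zero image in \(B_{0}\). Since \(X_{0}\) and \(Y_{0}\) are integral, (F4) and (F1) show that \(t\) is a non-zero-divisor on \(\Q_{X}\) and on \(\Q_{Y}\). So the locally free locus \(U\) of \(M\) is dense, \(M_{|U}\) has rank \(r\), and \(f^{-1}(U)\) is scheme-theoretically dense in \(Y\). As \(Y\) is closed in \(\Grass_{r}(M)\), the map \(f^{-1}(U)\ra U\) is a closed immersion. It is an isomorphism because \(f_{*}\Q_{Y}=\Q_{X}\) by Lemma \ref{lem.def} (i). Hence \(Y\) is the scheme-theoretic closure of \(U\).
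\end{proof}

\begin{rem}
The element \(t\) is chosen after the deformation. An arbitrary lifting of an element \(t_{0}\) with \(M_{0}\) locally free on \(D(t_{0})\), as allowed in \cite[3.1]{GI}, need not work. For non-free \(M_{0}\) and the trivial deformation over \(S=\Spec k[u]^{\mathrm{h}}\), the open set \(D(t_{0}+u)\) contains the generic point of the constant section of \(X\ra S\), and \(M\) is not free there.
\end{rem}

\begin{rem}
The surface \(X_{0}\) and the reflexivity of \(M_{0}\) enter only through Proposition \ref{prop.normal}. Parts (i), (ii) and the first assertion of (iii) therefore hold for the blowing-up of an integral singularity of any dimension in a finite module, provided \eqref{eq.hyp} is satisfied. In the proof of (i) one replaces the punctured spectrum by the locally free locus of \(M_{0}\).
\end{rem}

\begin{thebibliography}{99}
\bibitem{Ar} M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.
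\bibitem{AV} M.~Artin and J.-L. Verdier, \emph{Reflexive modules over rational double points}, Math. Ann. \textbf{270} (1985), 79--82.
\bibitem{CM} C.~Curto and D.~R. Morrison, \emph{Threefold flops via matrix factorization}, J. Algebraic Geom. \textbf{22} (2013), 599--627.
\bibitem{Es} H.~Esnault, \emph{Reflexive modules on quotient surface singularities}, J. Reine Angew. Math. \textbf{362} (1985), 63--71.
\bibitem{BR} J.~Fern\'andez de Bobadilla and A.~Romano-Vel\'azquez, \emph{Reflexive modules on normal Gorenstein Stein surfaces, their deformations and moduli}, arXiv:1812.06543.
\bibitem{GV} G.~Gonzalez-Sprinberg and J.-L. Verdier, \emph{Construction g\'eom\'etrique de la correspondance de McKay}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 409--449.
\bibitem{Gr} A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki 1960/61, Exp. 221.
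\bibitem{EGAIII} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).
\bibitem{EGAIV} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).
\bibitem{GI} T.~S. Gustavsen and R.~Ile, \emph{Deformations of rational surface singularities and reflexive modules with an application to flops}, Adv. Math. \textbf{340} (2018), 1108--1140; arXiv:1609.01033.
\bibitem{Ka} M.~M. Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. \textbf{92} (1988), 479--508.
\bibitem{Kar} J.~Karmazyn, \emph{Deformations of algebras defined by tilting bundles}, arXiv:1505.04049.
\bibitem{Li69} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.
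\bibitem{Li79} J.~Lipman, \emph{Double point resolutions of deformations of rational singularities}, Compositio Math. \textbf{38} (1979), 37--42.
\bibitem{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.
\bibitem{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.
\bibitem{Ro} A.~Romano-Vel\'azquez, \emph{On the blow-up of a normal singularity at maximal Cohen-Macaulay modules}, arXiv:2004.05441.
\bibitem{To} R.~Tomonaga, \emph{Tilting bundles and modifying modules in relative dimension one}, arXiv:2611.07987.
\bibitem{Ue} H.~Uehara, \emph{Special Cohen--Macaulay sheaves on partial resolutions of rational surfaces singularities}, arXiv:2609.30645.
\bibitem{Wa} J.~M. Wahl, \emph{Equisingular deformations of normal surface singularities, I}, Ann. of Math. (2) \textbf{104} (1976), 325--356.
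\bibitem{We} A.~Weil, \emph{G\'en\'eralisation des fonctions ab\'eliennes}, J. Math. Pures Appl. (9) \textbf{17} (1938), 47--87.
\bibitem{Wu} J.~Wunram, \emph{Reflexive modules on quotient surface singularities}, Math. Ann. \textbf{279} (1988), 583--598.
\end{thebibliography}
\end{document}
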